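# The Morse index controls collisions of every multiplicity in the weak-force N-body problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** G. Yu proved that the Morse index of a weak critical point of the $N$-body action bounds the number of its binary collisions, and asked about larger clusters. We prove that in every dimension $d\ge4$, for all $N$, all masses and all exponents $0<\alpha<2$, the index bounds the number of all collisions. A collision of $k$ bodies carries a weight that grows linearly in $k$. For the Newtonian potential in $\mathbb R^3$ we bound all collisions of limits of true solutions and of limits of softened solutions. As an application we obtain mountain pass solutions in $\mathbb R^3$ with no collision of three or more bodies.

## 1. Introduction

### Setting

Fix $d\ge3$, $\alpha\in(0,2)$ and masses $m_1,\dots,m_N>0$. On $\mathcal X=\{q\in(\mathbb R^d)^N:\sum m_iq_i=0\}$ we use the inner product $\langle f,g\rangle=\sum m_if_i\cdot g_i$ and its norm $\|\cdot\|$. Write $f_{ij}=f_i-f_j$. The action is
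$$\mathcal A(q)=\int_{T_1}^{T_2}\Big(\tfrac12\|\dot q\|^2+\sum_{i<j}m_im_j|q_{ij}|^{-\alpha}\Big)dt .$$
Let $0\le\varepsilon_n\to0$. Define $\mathcal A_n$ by replacing $r^{-\alpha}$ with the strong-force potential or with the Plummer softened potential:
$$\text{(S)}\quad V_n(r)=r^{-\alpha}+\varepsilon_nr^{-2},\qquad\qquad\text{(P)}\quad V_n(r)=(r^2+\varepsilon_n^2)^{-\alpha/2}.$$

An *approximating sequence* for a path $q$ is a sequence of classical solutions $q^n$ of the Euler–Lagrange equations of $\mathcal A_n$ such that $\sup_n\mathcal A_n(q^n)<\infty$ and $q^n\to q$ uniformly. When $V_n$ is singular, classical means collision-free. The choice $\varepsilon_n=0$ gives limits of true solutions. Let $Q_n$ be the second variation of $\mathcal A_n$ at $q^n$ on $H_0^1([T_1,T_2],\mathcal X)$, and put
$$\mathfrak m=\liminf_n\ \operatorname{ind}Q_n .$$

Following Yu [13], $q$ is a *weak critical point* if it has an approximating sequence of type (S) with $\varepsilon_n>0$. Its Morse index $m^-(q)$ is the infimum of $\mathfrak m$ over these sequences.

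A *collision* of $q$ is a pair $(t_0,I)$, where $t_0\in(T_1,T_2)$ and $I$ is a maximal set of at least two bodies occupying the same point at time $t_0$. Let $\mathcal B(q)$ be the number of collisions with $|I|=2$. Let $m_{\rm reg}(q)$ be the index of the second variation of $\mathcal A$ at $q$ on smooth variations compactly supported in the collision-free times of $(T_1,T_2)$. Finally, put
$$i(\alpha)=\max\{j\in\mathbb Z:\ j<2/(2-\alpha)\},$$
so that $i(\alpha)=1$ for $\alpha\le1$.

### Previous results

Local minimizers have no interior collisions, by Marchal [9], Chenciner [2] and Ferrario–Terracini [3]. For other critical points, the best results I know are the following.

* Building on Tanaka [12], Yu [13] proved $(d-2)\,i(\alpha)\,\mathcal B(q)\le m^-(q)$. He left clusters of three or more bodies open.
* For $\alpha=1$, Hu, Portaluri and Wu [7, Theorem C] improved this to $m_{\rm reg}(q)+(d-2)\mathcal B(q)\le m^-(q)$.
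* Riahi [10] treated larger clusters when the dimension grows with $N$. He obtained finiteness of the number of collisions for $d\ge2N-3$, and an estimate by the Morse index for $d\ge2N-1$.
* An isolated multiple collision has infinite index if its limiting central configuration satisfies a spectral inequality (Barutello–Secchi [1]; see also [6, 7]). When the opposite strict inequality holds, the second variation is coercive on a short interval on each side of the collision [7, Theorem A]. That method then gives no lower bound.
* Sakaguchi [11] constructed spatial mountain pass choreographies with at most one binary collision per fundamental interval. He notes that collisions of three or more bodies remain uncontrolled [11, Remark 1.8].

### New results

**Theorem 1.** *Let $d\ge4$ and $0<\alpha<2$. Every weak critical point $q$ satisfies*
$$m_{\rm reg}(q)+\sum_{\text{collisions }(t_0,I)}\nu(|I|)\ \le\ m^-(q),$$
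*where*
$$\nu(2)=(d-2)\,i(\alpha),\qquad \nu(k)=\max\{k-1,\ (d-4)(k-1)+1\}\quad(k\ge3).$$

Collisions are not assumed to be isolated, and nothing is assumed about central configurations. Since $\nu(k)\ge d-2$ for every $k$, the total number of collisions is at most $m^-(q)/(d-2)$. For $\alpha\le1$ this is Yu's inequality with all collisions counted. For every $\alpha$, a weak critical point with $m^-(q)\le d-3$ is a classical solution on $(T_1,T_2)$. This includes the mountain pass case $m^-(q)\le1$. Section 7 shows that for $\alpha\le1$ the leading term $d(k-1)$ of $\nu(k)$ is optimal as $d\to\infty$.

For a sequence of type (S), call a collision $(t_0,I)$ *tame* if $\varepsilon_n=o(\delta_n^{2-\alpha})$. Here $\delta_n$ is the least distance between two bodies of $I$ along $q^n$, over some fixed neighbourhood of $t_0$.

**Theorem 2.** *Let $d=3$ and $0<\alpha\le1$.*

*(a) For every approximating sequence of type (P), in particular for every approximating sequence of true solutions,*
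$$m_{\rm reg}(q)+\sum_{\text{collisions }(t_0,I)}\nu(|I|)\le\mathfrak m,\qquad 
\nu(k)=\begin{cases}k-1,&\alpha<1,\\ \min\{k-1,3\},&\alpha=1.\end{cases}$$

*(b) For a sequence of type (S), the inequality holds with the sum taken over all binary collisions and all tame collisions. Here $\nu(k)=k-1$ if $\alpha<1$, and $\nu(k)=1$ if $\alpha=1$.*

For the application, let $(\Gamma q)_i=Oq_{\pi(i)}$, where $O\in O(3)$ and $\pi$ is a mass-preserving permutation. Assume that $\Gamma$ fixes no nonzero vector of $\mathcal X$. Let
$$\mathcal H=\{q\in H^1_{\rm loc}(\mathbb R,\mathcal X):\ q(t+T)=\Gamma q(t)\},$$
and take the action over one period. A *well* is a nonempty compact set $K\subset\mathcal H$ of collision-free paths such that $\mathcal A$ is constant on $K$ and strictly larger on the rest of some neighbourhood of $K$.

**Theorem 3.** *Let $d=3$ and $0<\alpha\le1$, and let $K_0,K_1$ be disjoint wells. There is $q\in\mathcal H$ with*
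$$\max\{\mathcal A(K_0),\mathcal A(K_1)\}<\mathcal A(q)<\infty$$
*which has at most one collision per period and solves Newton's equations at all other times. The collision, if present, is binary. If there is none, the Morse index of $q$ in $\mathcal H$ is at most one.*

This applies under the hypotheses of Sakaguchi's Theorem 1.7. Take $T=2\pi/N$, let $\pi$ be the cyclic shift, and let $O$ be the rotation of the frame during time $T$. The wells are the two orbits of circular solutions given by [11, Lemma 1.3]. The other circular solutions have index at least two [11, Lemma 2.15]. We therefore obtain relative choreographies, distinct from those circular solutions, with no collision of three or more bodies. I do not claim that they coincide with the solutions of [11].

**What is not proved.** For $d=3$, I do not bound multiple collisions when $\alpha>1$, nor non-tame multiple collisions of sequences of type (S). For $\alpha>1$, the weights of multiple collisions in Theorem 1 do not contain the factor $i(\alpha)$.

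**Method.** We take a trace of the second variation over the directions of $\mathbb R^d$. This is an infinitesimal form of Marchal's averaging [9], and it needs no description of the motion near the collision. Quaternion multiplication converts the trace into $k-1$ independent negative directions. For the Newtonian potential in $\mathbb R^3$ the trace vanishes, and negativity comes from the trace-free part, as in the conjugate point lemma of Hawking and Penrose [4].

## 2. Localization

Fix an approximating sequence. It is bounded in $H^1$, so $q\in H^1$, and $\mathcal A(q)<\infty$ by Fatou's lemma. Hence the collision times form a null set. On compact intervals without collision times, the equations of motion give $q^n\to q$ in $C^2$, and $q$ solves Newton's equations.

Put $w=-V_n'/r$ and $c=V_n''+w$. Explicitly,
$$\text{(S)}\quad w=\alpha r^{-\alpha-2}+2\varepsilon_nr^{-4},\qquad c=\alpha(\alpha+2)r^{-\alpha-2}+8\varepsilon_nr^{-4};$$
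$$\text{(P)}\quad w=\alpha(r^2+\varepsilon_n^2)^{-1-\alpha/2},\qquad c=(\alpha+2)\,w\,\frac{r^2}{r^2+\varepsilon_n^2}.$$
Let $w_{ij},c_{ij}$ be their values at $r=|q^n_{ij}|$, and let $u_{ij}=q_{ij}^n/|q_{ij}^n|$. If $q^n_{ij}=0$, which can happen only in case (P), then $c_{ij}=0$ and $u_{ij}$ is any unit vector. We have
$$Q_n(f)=\int\Big(\|\dot f\|^2+\sum_{i<j}m_im_j\big[c_{ij}|u_{ij}\cdot f_{ij}|^2-w_{ij}|f_{ij}|^2\big]\Big)dt.\tag{1}$$

Let $(t_0,I)$ be a collision, $k=|I|$ and $M=\sum_{i\in I}m_i$. A *window* is an interval $J=[t_0-a,t_0+a]\subset(T_1,T_2)$ on which $q_i\ne q_j$ for all $i\in I$, $j\notin I$. Set
$$E=\Big\{\phi\in\mathbb R^N:\ \phi_i=0\text{ for }i\notin I,\ \sum m_i\phi_i=0\Big\},\qquad \mathcal X_I=E\otimes\mathbb R^d\subset\mathcal X,$$
with the mass norms. Then $\dim E=k-1$. Writing $\sum_I$ for the sum over pairs $i<j$ in $I$, we have
$$\textstyle\sum_I m_im_j\phi_{ij}^2=M\|\phi\|^2\qquad(\phi\in E).\tag{2}$$

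Let $x^n$ and $x$ be the orthogonal projections of $q^n$ and $q$ to $\mathcal X_I$. Thus $x(t_0)=0$. Put
$$U_n(x)=\textstyle\sum_Im_im_jV_n(|x_{ij}|),\qquad U(x)=\sum_Im_im_j|x_{ij}|^{-\alpha}.$$
Throughout, $C$ denotes constants independent of $n$. On a window $J$, for large $n$,
$$\ddot x^n=\nabla U_n(x^n)+F_n,\qquad\|F_n\|\le C,\qquad\big|\tfrac12\|\dot x^n\|^2-U_n(x^n)\big|\le C.\tag{3}$$
Indeed, $F_n$ comes from bodies that stay a fixed distance away from those of $I$. The energy in (3) is bounded in $L^1(J)$ by the action. Its derivative $\langle F_n,\dot x^n\rangle$ is also bounded in $L^1(J)$, so it is uniformly bounded.

Let $H_n=\nabla^2U_n(x^n)$. Its quadratic form is the sum in (1) restricted to pairs in $I$. For $\Lambda\ge0$ define
$$R_n(f)=\int_J\big(\|\dot f\|^2+\langle H_nf,f\rangle+\Lambda\|f\|^2\big)dt,\qquad f\in H_0^1(J,\mathcal X_I).$$

**Definition.** The collision *costs at least $\nu$* if, for every window $J$ and every $\Lambda\ge0$, we have $\operatorname{ind}R_n\ge\nu$ for all large $n$.

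It suffices to check small windows, since variations extend by zero.

**Lemma 4.** *If distinct collisions cost at least $\nu_1,\dots,\nu_l$, then $m_{\rm reg}(q)+\nu_1+\dots+\nu_l\le\mathfrak m$.*

*Proof.* Let $W$ be a finite-dimensional negative space as in the definition of $m_{\rm reg}(q)$. Then $Q_n$ is negative definite on $W$ for large $n$. Choose windows disjoint from the supports of the elements of $W$. Take them equal for simultaneous collisions and disjoint otherwise.

Consider one window, and let $f=\sum_If^I$ with $f^I\in H_0^1(J,\mathcal X_I)$, summed over the chosen clusters at that time. These spaces $\mathcal X_I$ are mutually orthogonal. In (1), a pair with exactly one member in some chosen cluster has uniformly bounded coefficients. A pair outside all chosen clusters contributes zero. So for a sufficiently large $\Lambda$, independent of $n$,
$$Q_n(f)\le\sum_IR_n^I(f^I),$$
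where $R_n^I$ is the form of the cluster $I$. Variations with disjoint time supports are $Q_n$-orthogonal. Hence $\operatorname{ind}Q_n\ge\dim W+\sum\nu_j$ for large $n$. ∎

The lemma applies to every finite set of collisions. So Theorems 1 and 2 reduce to showing that each collision in question costs at least $\nu(k)$.

From now on fix a collision, $J$ and $\Lambda$. Fix $\chi\in C_c^\infty(\operatorname{int}J)$ equal to $1$ on an open interval $J'\ni t_0$, and put $b=\int(\dot\chi^2+\Lambda\chi^2)\,dt$.

## 3. Traces and quaternions

We will use quaternion-valued variations, for which $f_i=(f_i^1,\dots,f_i^d)\in\mathbb H^d$. Such a variation is a quadruple of real variations. Linear operators act on each of the four, and quadratic forms are summed over the four. Formula (1) is unchanged if we read $u\cdot f_{ij}=\sum_\mu u^\mu f_{ij}^\mu\in\mathbb H$. The extended form is the direct sum of four copies of $R_n$, so its real index is $4\operatorname{ind}R_n$.

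Let $d\in\{3,4\}$ and $(\mathbf e_1,\mathbf e_2,\mathbf e_3,\mathbf e_4)=(\mathbf i,\mathbf j,\mathbf k,1)$. For $\psi\in E\otimes\mathbb H$ define
$$\hat\psi_i=(\mathbf e_1\psi_i,\dots,\mathbf e_d\psi_i).$$
The quaternion norm is multiplicative. So for every unit vector $u\in\mathbb R^d$,
$$|u\cdot\hat\psi_{ij}|=\Big|\Big(\sum_\mu u^\mu\mathbf e_\mu\Big)\psi_{ij}\Big|=|\psi_{ij}|,\qquad|\hat\psi_{ij}|^2=d\,|\psi_{ij}|^2 .$$
The unknown directions $u_{ij}$ therefore drop out:
$$R_n(\chi\hat\psi)=d\,b\,\|\psi\|^2-\sum\nolimits_Im_im_j|\psi_{ij}|^2\int\chi^2(d\,w_{ij}-c_{ij})\,dt.\tag{4}$$

**Lemma 5.** *Let $p\le d$ be a positive integer and $\kappa>0$. Suppose that for all pairs in $I$ we have $pw_{ij}-c_{ij}\ge0$ on $J$ for large $n$, and*
$$\liminf_n\,(pw_{ij}-c_{ij})\ge\kappa|q_{ij}|^{-\alpha-2}\quad\text{a.e. on }J.$$
*Then for large $n$:*

*(i) $\operatorname{ind}R_n\ge(d-p)(k-1)+1$;*

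*(ii) $\operatorname{ind}R_n\ge k-1$ if $p=d\in\{3,4\}$.*

*Proof.* Since $q\in H^1$ and $q_{ij}(t_0)=0$, we have $|q_{ij}(t)|\le C|t-t_0|^{1/2}$. So $|q_{ij}|^{-\alpha-2}$ is not integrable near $t_0$. By Fatou's lemma, $\int\chi^2(pw_{ij}-c_{ij})\to\infty$ for every pair in $I$. By (2), for large $n$,
$$\sum\nolimits_Im_im_j\phi_{ij}^2\int\chi^2(pw_{ij}-c_{ij})\,dt>p\,b\,\|\phi\|^2\qquad(0\ne\phi\in E).\tag{5}$$

(ii) By (4) and (5), $R_n(\chi\hat\psi)<0$ for all $\psi\ne0$. These variations form a real space of dimension $4(k-1)$. Hence $4\operatorname{ind}R_n\ge4(k-1)$.

(i) For $\phi\in E$ and $\xi=\sum_\mu\xi^\mu\otimes e_\mu\in\mathcal X_I$, where $(e_\mu)$ is the standard basis of $\mathbb R^d$, put
$$G(\phi)=\sum\nolimits_Im_im_j\phi_{ij}^2\int\chi^2w_{ij}\,dt-b\|\phi\|^2,\qquad 
P(\xi)=\sum\nolimits_Im_im_j\int\chi^2c_{ij}(u_{ij}\cdot\xi_{ij})^2dt .$$
Then $P\ge0$ and $R_n(\chi\xi)=P(\xi)-\sum_\mu G(\xi^\mu)$. Inequality (5) says
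$$\sum_\mu P(\phi\otimes e_\mu)<p\,G(\phi)\qquad(\phi\neq0).$$
So $G$ is positive definite. Summing over a $G$-orthonormal basis of $E$ shows that the trace of $P$ relative to the form $\sum_\mu G(\xi^\mu)$ is less than $p(k-1)$. Its $d(k-1)$ eigenvalues are nonnegative, so at most $p(k-1)-1$ of them are $\ge1$. On the span of the remaining eigenvectors, $\xi\mapsto R_n(\chi\xi)$ is negative definite. ∎

The hypothesis of Lemma 5 holds in three situations.

1. **Type (S), any $\alpha$, $p=4$.** Here $4w-c=\alpha(2-\alpha)r^{-\alpha-2}$.
2. **Type (P), $\alpha<1$, $p=3$.** Here $3w-c\ge(1-\alpha)w$.
3. **Type (S), a tame collision, $\alpha<1$, $p=3$, $J$ small.** Here $3w-c=\big(\alpha(1-\alpha)-2\varepsilon_nr^{\alpha-2}\big)r^{-\alpha-2}$, and $\varepsilon_nr^{\alpha-2}\to0$ uniformly along the pairs of $I$.

The first gives the weights of Theorem 1 for $k\ge3$: use (ii) if $d=4$, and (i) if $d\ge5$. The other two give the weights of Theorem 2 for $\alpha<1$, except for non-tame binary collisions in (b).

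## 4. Blow-up for sequences of type (S)

The binary estimate below is due to Tanaka [12] and Yu [13]. We include a proof because we need it in the localized form of Section 2.

Let $r_n(t)$ be the least distance between two bodies of $I$ along $q^n$. Let $t_n$ minimize $r_n(t)+|t-t_0|$ on $J$, and put $\rho_n=r_n(t_n)>0$. The minimum is at most $r_n(t_0)\to0$. So $t_n\to t_0$, $\rho_n\to0$, and
$$r_n(t)\ge\rho_n-|t-t_n|\qquad(t\in J).$$
Put $\tau_n=\rho_nV_n(\rho_n)^{-1/2}=o(\rho_n)$ and $y^n(s)=\rho_n^{-1}x^n(t_n+\tau_ns)$. On bounded $s$-intervals, $|y_{ij}^n|\ge1-o(1)$. By (3), $y^n$ solves the equations with pair potential
$$\frac{V_n(\rho_nr)}{V_n(\rho_n)}=(1-\beta_n)r^{-\alpha}+\beta_nr^{-2},\qquad\beta_n=\frac{\varepsilon_n}{\rho_n^{2-\alpha}+\varepsilon_n},$$
with external force $o(1)$ and energy $o(1)$. In particular its velocities and accelerations are locally bounded.

From any subsequence we can extract a further one with the following properties.

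* $\beta_n\to\beta\in[0,1]$.
* A fixed pair $i_0,j_0$ satisfies $|y^n_{i_0j_0}(0)|=1$.
* For each $i\in I$, the vector $y^n_{ii_0}(0)$ either converges or tends to infinity.

Let $I'$ be the set of $i$ for which it converges. The projection of $y^n$ to $\mathcal X_{I'}$ subconverges in $C^2_{\rm loc}(\mathbb R)$ to a solution $y$ of the $|I'|$-body problem with pair potential
$$\widetilde V(r)=(1-\beta)r^{-\alpha}+\beta r^{-2}.$$
All mutual distances of $y$ are at least $1$.

Let $Q_y$ be the second variation at $y$. The bodies of $I\setminus I'$ recede to infinity locally uniformly. So for $f\in C_c^\infty(\mathbb R,\mathcal X_{I'})$,
$$\tau_nR_n\big(f((\cdot-t_n)/\tau_n)\big)\to Q_y(f).$$
Consequently, the collision costs at least $\nu$ whenever every such limit has $\operatorname{ind}Q_y\ge\nu$.

**Lemma 6.** *For type (S) and $d\ge3$, a binary collision costs at least $(d-2)i(\alpha)$.*

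*Proof.* Here $I'=I$. The vector $z=y_{i_0j_0}$ moves in a plane and satisfies
$$z''=-M\widetilde wz,\qquad\tfrac12|z'|^2=M\widetilde V(|z|),\qquad \widetilde w=-\widetilde V'/r .$$
Use polar coordinates $(r,\theta)$. Since $r$ attains its minimum $1$ at $s=0$, the angular momentum is $L=r^2\theta'=\sqrt{2M}$. Hence
$$r'^2=2M(1-\beta)(r^{-\alpha}-r^{-2}).$$
If $\beta=1$, the orbit is circular and the total angle swept is $\Theta=\infty$. Otherwise $r''(0)=M(1-\beta)(2-\alpha)>0$, so $r\to\infty$ in both time directions, and
$$\Theta=\frac2{\sqrt{1-\beta}}\int_1^\infty\frac{dr}{r\sqrt{r^{2-\alpha}-1}}=\frac{2\pi}{(2-\alpha)\sqrt{1-\beta}}.\tag{6}$$

The $d-2$ directions normal to the plane decouple. In each of them, $Q_y$ is a positive multiple of $\int(\varphi'^2-M\widetilde w\varphi^2)\,ds$. Substituting $\varphi=r\,\eta(\theta)$ and using $r''=L^2r^{-3}-M\widetilde wr$ gives
$$\int(\varphi'^2-M\widetilde w\varphi^2)\,ds=L\int(\eta_\theta^2-\eta^2)\,d\theta.\tag{7}$$
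The index of (7) is $\#\{j\ge1:j\pi<\Theta\}$, which is at least $i(\alpha)$. ∎

Lemmas 4, 5 and 6 prove **Theorem 1**, after taking the infimum over approximating sequences. The next lemma completes the proof of **Theorem 2(b)**.

**Lemma 7.** *For type (S), $d=3$ and $\alpha=1$, a tame collision costs at least $1$.*

*Proof.* Tameness gives $\beta=0$, so $y$ is a Newtonian solution on $\mathbb R$ and $c=3w$ along it. In this proof $E$ and $U$ refer to $I'$. Let $\zeta\in C_c^\infty(\mathbb R)$ equal $1$ near $0$, and put $\zeta_l=\zeta(\cdot/l)$. For $\phi\in E$,
$$\sum_{\mu=1}^3Q_y(\zeta_l\,\phi\otimes e_\mu)=3\|\phi\|^2\int\zeta_l'^2\,ds\longrightarrow0\qquad(l\to\infty).$$
Suppose $Q_y\ge0$. Then each summand tends to zero. The Cauchy–Schwarz inequality for $Q_y$ gives
$$\int\langle\nabla^2U(y)(\phi\otimes e_\mu),g\rangle\,ds=0\qquad\text{for all }g\in C_c^\infty(\mathbb R,\mathcal X_{I'}).$$
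So $\nabla^2U(y)=0$. This contradicts $\langle\nabla^2U(y)y,y\rangle=2U(y)>0$. ∎

## 5. The Newtonian potential in three dimensions

It remains to prove Theorem 2(a) for $\alpha=1$. In this section $d=3$, $\alpha=1$, and the sequence has type (P). Thus $c\le3w$. We may assume $\mathfrak m<\infty$.

### Step 1: there are finitely many collisions

**Lemma 8.** *Every collision costs at least $1$.*

*Proof.* Suppose that $R_n\ge0$ along a subsequence. Since $c\le3w$,
$$\sum_{\mu=1}^3R_n(\chi\,\phi\otimes e_\mu)\le3b\|\phi\|^2 .$$
Each summand is nonnegative and so obeys the same bound. By Cauchy–Schwarz and linearity,
$$|R_n(\chi\xi,g)|\le C\|\xi\|\,R_n(g)^{1/2}\qquad\big(\xi\in\mathcal X_I,\ g\in H_0^1(J,\mathcal X_I)\big).\tag{8}$$

Let $A$ be an antisymmetric $3\times3$ matrix, acting on each body. Rotation invariance of $U_n$ gives
$$H_nAx^n=A\nabla U_n(x^n)=A(\ddot x^n-F_n).$$
Take $g=hAx^n$ with $h\in C_c^\infty(J')$. Using this identity, and integrating by parts in the first formula, we get
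$$R_n(g)=\int\Big(\dot h^2\|Ax^n\|^2+h^2\langle A(\Lambda x^n-F_n),Ax^n\rangle\Big)dt,$$
$$R_n(\chi\xi,g)=\int h\,\langle A(\ddot x^n+\Lambda x^n-F_n),\xi\rangle\,dt .$$
The vectors $A^{T}\xi$ span $\mathcal X_I$, and $x^n$ and $F_n$ are bounded. So (8) yields
$$\Big\|\int h\,\ddot x^n\,dt\Big\|\le C\Big(\int\big(\dot h^2\|x^n\|^2+h^2\big)dt\Big)^{1/2}.$$

Apply the Riesz representation theorem on the closure of the space of pairs $(\dot h\|x^n\|,h)$ in $L^2(J')\oplus L^2(J')$. We obtain $\mathcal X_I$-valued functions $\gamma_n,\gamma_n^*$, bounded in $L^2(J')$, such that
$$\ddot x^n=\frac{d}{dt}\big(\|x^n\|\gamma_n\big)+\gamma_n^*$$
in the sense of distributions. Hence
$$\dot x^n=\|x^n\|\gamma_n+v_n+\int_{t_0}^t\gamma_n^*$$
for a constant vector $v_n$. Integrating over $J'$ shows that $v_n$ is bounded. Therefore $\|\dot x^n\|\le\|\gamma_n\|\,\|x^n\|+C$ almost everywhere. Gronwall's inequality gives
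$$\|x^n(t)\|\le C\big(\|x^n(t_0)\|+|t-t_0|\big).$$
In the limit, $\|x(t)\|\le C|t-t_0|$. Then $U(x(t))\ge C^{-1}|t-t_0|^{-1}$, which contradicts $\mathcal A(q)<\infty$. ∎

By Lemmas 4 and 8, $q$ has finitely many collisions. In particular it is collision-free on some interval $(t_0,t_1]\subset J'$. On this interval (3) passes to the limit.

### Step 2: a collision-free limiting shape

Put $\rho(t)=\|x(t)\|$. The next lemma is a weak form of Sundman's classical estimates.

**Lemma 9.** *There are times $t_l\downarrow t_0$ and a configuration $s\in\mathcal X_I$ with $U(s)<\infty$ with the following property. With $\rho_l=\rho(t_l)$ and $\sigma_l=\rho_l^{7/4}$,*
$$\sup_{t_l\le t\le t_l+\sigma_l}\|x(t)/\rho_l-s\|\to0 .$$

*Proof.* Let $z=\rho\dot\rho$ and $v=\rho^{1/2}\dot\rho$. By (3), $\dot z=U+O(1)$ and $\dot\rho^2\le2U+O(1)$. Hence
$$\dot v=\rho^{-1/2}\big(\dot z-\tfrac12\dot\rho^2\big)\ge-C\rho^{-1/2}.$$
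Since $\rho^{-1}\le CU$ is integrable, $v$ is bounded above on $(t_0,t_1]$.

Suppose that $\rho U\to\infty$ as $t\downarrow t_0$. For any $K>0$ we then have $\dot z\ge K/\rho$ near $t_0$. There $z$ is strictly increasing. It is also positive, since otherwise $\rho^2$ would decrease from $\rho(t_0)^2=0$. So $\frac d{dt}z^2\ge2K\dot\rho$, which gives $v^2=z^2/\rho\ge2K$. For large $K$ this contradicts the upper bound on $v$.

Thus $U(x/\rho)=\rho U(x)$ is bounded along some sequence $t_l\downarrow t_0$. Passing to a subsequence, $x(t_l)/\rho_l\to s$ with $U(s)<\infty$. As long as $x/\rho_l$ stays in a small fixed ball around $s$, (3) gives $\|\dot x\|\le C\rho_l^{-1/2}$. So during a time $\sigma_l$, the point $x/\rho_l$ moves by $O(\rho_l^{1/4})$. ∎

### Step 3: a rank estimate

Let $H=\nabla^2U(s)$ and $\nu=\min\{k-1,3\}$.

**Lemma 10.** *The real-linear map $\psi\mapsto H\hat\psi$ on $E\otimes\mathbb H$ has rank at least $4\nu$.*

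*Proof.* Put $a_{ij}=m_im_j|s_{ij}|^{-3}>0$. If a quaternionic variation $g$ satisfies $s_{ij}\cdot g_{ij}=0$ for all pairs in $I$, then
$$\langle H\hat\psi,g\rangle=-\sum\nolimits_Ia_{ij}\sum_{\mu=1}^3(\mathbf e_\mu\psi_{ij},\,g^\mu_{ij}),\tag{9}$$
where $(\cdot,\cdot)$ is the Euclidean product of $\mathbb H$.

Suppose first that $s$ lies in a plane, with unit normal $e$. Put $\mathbf e=\sum e^\mu\mathbf e_\mu$ and $g_i^\mu=e^\mu\,\mathbf e\,\psi_i$. Then (9) equals $-\sum_Ia_{ij}|\psi_{ij}|^2$, which is nonzero for $\psi\neq0$. So the map is injective and has rank $4(k-1)$.

Otherwise the coordinate vectors $s^1,s^2,s^3\in E$ are linearly independent. Define
$$Y_\mu(\psi)=\sum\nolimits_Ia_{ij}\,s^\mu_{ij}\,\psi_{ij}\in\mathbb H .$$
The form $\sum_Ia_{ij}\phi_{ij}^2$ is positive definite on $E$, so $\psi\mapsto(Y_1,Y_2,Y_3)$ maps onto $\mathbb H^3$.

Suppose $H\hat\psi=0$. For $\mu\ne\lambda$ and any $\zeta\in\mathbb H$, apply (9) with $g^\mu=s^\lambda\zeta$, $g^\lambda=-s^\mu\zeta$, and third component zero. This gives $\mathbf e_\mu Y_\lambda=\mathbf e_\lambda Y_\mu$, that is,
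$$\mathbf iY_2=\mathbf jY_1,\qquad\mathbf iY_3=\mathbf kY_1,\qquad\mathbf jY_3=\mathbf kY_2 .$$
The first two equations give $Y_2=-\mathbf kY_1$ and $Y_3=\mathbf jY_1$. The third then reads $-Y_1=Y_1$. So all $Y_\mu$ vanish, and the kernel has real codimension at least $12$. ∎

### Step 4: the negative space

Choose a real subspace $\mathcal S\subset E\otimes\mathbb H$ of dimension $4\nu$ on which $\psi\mapsto H\hat\psi$ is injective. Choose $h\in C_c^\infty(0,1)$ with
$$\int h=\int h'^2=:\eta>0 .$$
A suitable multiple of any nonzero nonnegative bump function will do. For $\psi\in\mathcal S$ set
$$g_\psi(t)=-\rho_l^{1/2}\,h\Big(\frac{t-t_l}{\sigma_l}\Big)H\hat\psi,\qquad f_\psi=\chi\hat\psi+g_\psi .$$
Both depend linearly on $\psi$.

Fix a large $l$. On $[t_l,t_l+\sigma_l]$ we have $\chi=1$, and $H_n\to\nabla^2U(x(t))$ uniformly as $n\to\infty$. By Lemma 9 and homogeneity, on this interval
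$$\nabla^2U(x(t))+\Lambda=\rho_l^{-3}\big(H+o(1)\big),$$
where $o(1)$ refers to $l\to\infty$. Therefore, uniformly for $\|\psi\|=1$,
$$\lim_n2R_n(\chi\hat\psi,g_\psi)=-2\rho_l^{-3/4}\big(\eta\|H\hat\psi\|^2+o(1)\big),$$
$$\lim_nR_n(g_\psi)=\rho_l^{-3/4}\,\eta\|H\hat\psi\|^2+O(\rho_l^{-1/4}).$$
By (4) and $c\le3w$, we also have $R_n(\chi\hat\psi)\le3b$. Adding the three terms,
$$\limsup_n\max_{\psi\in\mathcal S,\ \|\psi\|=1}R_n(f_\psi)\le3b-\rho_l^{-3/4}\Big(\eta\min_{\psi\in\mathcal S,\ \|\psi\|=1}\|H\hat\psi\|^2-o(1)\Big).$$
The right side is negative for large $l$. Fix such an $l$. Then for large $n$ the quaternionic extension of $R_n$ has index at least $4\nu$, so $\operatorname{ind}R_n\ge\nu$. With Lemma 4, this completes the proof of **Theorem 2**. ∎

## 6. Proof of Theorem 3

We use the mountain pass theorem with its Morse index bound ([5, 8]; see the statement in [11, Theorem 2.3]):

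> Let a $C^2$ functional on a Hilbert space satisfy the Palais–Smale condition and have Fredholm Hessian at its critical points. If the minimax level over paths joining two points exceeds the values at both points, then that level contains a critical point of Morse index at most one.

Since $\Gamma-\mathrm{Id}$ is invertible, $\|\dot q\|_{L^2(0,T)}$ is a Hilbert norm on $\mathcal H$, equivalent to the $H^1$ norm. Take $\mathcal A_n$ of type (P) with $\varepsilon_n>0$. It is smooth and coercive, and $\mathcal A_n\le\mathcal A$. Its gradient and Hessian are compact perturbations of the identity. So the Palais–Smale and Fredholm conditions hold.

**Uniform mountain pass geometry.** Assume $a_0:=\mathcal A(K_0)\ge\mathcal A(K_1)$. Choose $r>0$ so small that $B=\{\operatorname{dist}(\cdot,K_0)\le r\}$ misses $K_1$ and $\mathcal A>a_0$ on $B\setminus K_0$. The set $B$ is the sum of a compact set and a closed ball, so it is weakly compact. Let $\Sigma=\{\operatorname{dist}(\cdot,K_0)=r\}$. We claim that
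$$\liminf_n\ \inf_\Sigma\mathcal A_n>a_0.\tag{10}$$

Otherwise, along a subsequence, there are $y^n\in\Sigma$ with $\limsup\mathcal A_n(y^n)\le a_0$ and $y^n\rightharpoonup y\in B$. The kinetic and potential parts are separately lower semicontinuous along this sequence, the latter by Fatou's lemma. Hence $\mathcal A(y)\le a_0$, so $y\in K_0$ and the kinetic parts converge. Then $y^n\to y$ strongly, which contradicts $y^n\in\Sigma$. This proves (10).

The space of collision-free configurations in $\mathbb R^3$ is simply connected. So a point of $K_0$ and a point of $K_1$ are joined by a path of collision-free elements of $\mathcal H$. On this path $\mathcal A_n\le\mathcal A\le C$. Every path between the two points meets $\Sigma$.

For large $n$ we therefore obtain critical points $q^n$ of index at most one, with
$$a_0+\eta_0\le\mathcal A_n(q^n)\le C$$
for a fixed $\eta_0>0$. They are classical solutions of the softened equations. A subsequence converges weakly and uniformly to some $q\in\mathcal H$ of finite action.

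**Collisions.** Choose a collision-free time $T_1$ of $q$, and put $T_2=T_1+T$. The space $H_0^1([T_1,T_2],\mathcal X)$ embeds in $\mathcal H$ by equivariant extension, so $\mathfrak m\le1$. In Theorem 2(a), $\nu(2)=1$ and $\nu(k)\ge2$ for $k\ge3$. So $q$ has at most one collision per period, and it is binary.

If there is no collision, then $q^n\to q$ in $C^2$. The actions and the Hessians converge, and the theorem follows.

**No action is lost at the collision.** Suppose there is one binary collision, at $t_0$. By (3) and the inequality $-rV_n'\le\alpha V_n$,
$$\tfrac12\tfrac{d^2}{dt^2}\|x^n\|^2\ge(2-\alpha)U_n(x^n)-C .$$
Integrate this against a nonnegative cutoff that equals $1$ for $|t-t_0|\le\sigma$, vanishes for $|t-t_0|\ge2\sigma$, and has second derivative $O(\sigma^{-2})$. We get
$$\limsup_n\int_{|t-t_0|\le\sigma}U_n(x^n)\,dt\le C\sigma+\frac C\sigma\max_{|t-t_0|\le2\sigma}\|x\|^2\le C\sigma+C\int_{|t-t_0|\le2\sigma}\|\dot x\|^2dt .$$
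The right side tends to $0$ with $\sigma$. By (3), the same holds for the kinetic energy of $x^n$.

The rest of the Lagrangian is uniformly bounded near $t_0$, because all other pairs stay apart and $q^n-x^n$ has bounded acceleration. Away from $t_0$ the convergence is $C^2$. Hence
$$\mathcal A(q)=\lim_n\mathcal A_n(q^n)\ge a_0+\eta_0 .\qquad∎$$

## 7. The size of the weights

**Proposition 11.** *Let $N=k$ and $d\ge2(k-1)$. For any masses, there is a weak critical point on $[-1,1]$ with a collision of all $k$ bodies and with*
$$m^-(q)\le d(k-1)\,i(\alpha).$$

Thus for $\alpha\le1$ and $d\ge\max\{4,2(k-1)\}$, the best possible weight of a $k$-body collision lies between $(d-4)(k-1)+1$ and $d(k-1)$.

*Proof.* Let $s$ be a regular simplex with unit edges and centre of mass $0$ in $\mathbb R^{k-1}\subset\mathbb C^{k-1}\subset\mathbb R^d$. For complex $z(t)$, all mutual distances of $z(t)s$ equal $|z|$. So $z(t)s$ is a solution exactly when
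$$\ddot z=-Mw(|z|)\,z .$$

First take $\varepsilon=0$. Let $z_n$ be a zero-energy solution with pericentre distance $1/n$ at $t=0$. It satisfies
$$|\dot z_n|^2=2M|z_n|^{-\alpha},\qquad \tfrac12\tfrac{d^2}{dt^2}|z_n|^2=(2-\alpha)M|z_n|^{-\alpha}.$$
The first identity bounds $|z_n|$ and $|z_n||\dot z_n|$ on $[-1,1]$, uniformly in $n$. The second then bounds the action. By (6) and scaling, the angle swept on $[-1,1]$ is less than $2\pi/(2-\alpha)$.

Now choose $\varepsilon_n\in(0,1/n)$ so small that the solution of type (S) with the same initial data keeps these properties. A subsequence of the resulting paths converges to a weak critical point $q$ with $q(0)=0$. By (1), (2) and $c\ge0$,
$$Q_n(f)\ge\int\big(\|\dot f\|^2-Mw\|f\|^2\big)dt .$$
The right side is a direct sum of $d(k-1)$ scalar forms. By (7), each has index at most $i(\alpha)$. ∎
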